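\documentclass[11pt]{article}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mD}{\mathcal{D}}
\newcommand{\mP}{\mathcal{P}}
\newcommand{\mG}{\mathcal{G}}
\newcommand{\TV}{\operatorname{TV}}
\newcommand{\eps}{\varepsilon}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}

\begin{document}

\title{Local minimax theory for non-linear statistical inverse problems with a non-negative signal}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how accurately a non-negative H\"older function on $\R^d$ can be recovered at a point from blurred data, as a function of the signal itself. The data are either Poisson counts or white noise observations of a non-linear function of the blurred signal. The local rate is given explicitly by a Christoffel function. It has a continuum of regimes, and in dark regions it does not depend on the degree of ill-posedness $s$. We construct an estimator and a confidence interval attaining this rate, and prove that they are optimal at every interior function of the parameter space, up to logarithmic factors, if $d=1$ or $s\leq 2+d/2$. This condition is sharp: in all other cases every confidence interval is too long by a power of the sample size at some function.
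\end{abstract}

\section{Introduction}

We consider the recovery of a non-negative function $f$ on $\R^d$ in two models. In the non-linear white noise model, the observation is
\begin{align}
	dY(y) = (h\circ Kf)(y)\,dy + n^{-1/2}dW(y), \quad y\in\R^d,
	\label{eq.W}
\end{align}
and in the Poisson model it is
\begin{align}
	\text{a Poisson process $\Pi$ on $\R^d$ with intensity } nKf.
	\label{eq.P}
\end{align}
The link function $h$ is known, and $Kf=\kappa\star f$ is a convolution with a known kernel whose degree of ill-posedness is $s$. Model \eqref{eq.P} is the basic model of photonic imaging \cite{bertero,hohage}. Model \eqref{eq.W} was proposed by Ray and Schmidt-Hieber \cite{rsh} as a common approximation to a range of non-Gaussian inverse problems.

For $\beta$-smooth signals, the worst-case pointwise rate in such problems is $n^{-\beta/(2\beta+2s+d)}$, cf. \cite{fan}. This says little about an image that is dark on much of its domain, and one would like to know the rate at each individual $f$. For the direct problem with $d=1$ and $h=2\sqrt{\cdot}$, it was shown in \cite{rsh} that under a flatness condition the rate at $x$ is
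\begin{align}
	n^{-\frac{\beta}{\beta+1}}\vee \big(f(x)/n\big)^{\frac{\beta}{2\beta+1}},
	\label{eq.direct}
\end{align}
up to logarithmic factors, in the neighbourhood of every $f$. Patschkowski and Rohde \cite{patschkowski} obtained the corresponding rate in density estimation. For the inverse problem, \cite{rsh} suggests estimating $Kf$ and then applying a deterministic regularization method. The local rate for $f$ itself was left open, as was the question of how to proceed when $\beta$ is unknown.

We answer both questions for convolution operators. In \eqref{eq.direct}, small values are easier to estimate because the noise is small there. Blurring weakens this effect, since $Kf(x)$ is of order one whenever $f$ has mass of order one within a bounded distance of $x$. However, a second mechanism appears. A bump at $x$ is hard to detect only if its mass is taken from somewhere nearby, and non-negativity forbids taking mass from where there is none. We show that this is measured exactly by the Christoffel function of $f$ plus a noise floor, minimized over scales. The resulting rate is not a function of $f(x)$ and $Kf(x)$. In a dark region next to a bright one it equals $n^{-\beta/(2\beta+2d)}$, whatever the value of $s$.

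The rate is attained by an estimator that adapts to $\beta$, and by a confidence interval. All $\beta>0$ are allowed and no flatness is needed. If $d=1$ or $s\leq 2+d/2$, neither procedure can be improved at any interior function by more than a logarithmic factor. If $d\geq2$ and $s>2+d/2$, no confidence interval has this property.

That non-negativity improves resolution is an old observation, see Donoho et {\it al.} \cite{djhs} and the survey \cite{clason}. Morgenshtern and Cand\`es \cite{morgenshtern} obtain worst-case stability bounds for well-spread point sources by means of non-negative test functions. Confidence bounds based on constraints and duality are treated in \cite{stark}, and multiscale tests in deconvolution in \cite{smd}. Lepski and Willer \cite{lepski} exploit small values of $Kf$ for global losses. For inference, the closest results are those of D\"umbgen \cite{duembgen} and of Cai, Low and Xia \cite{clx} on monotone and convex regression, where a first or second derivative is non-negative. We use the function-by-function benchmark of \cite{clx}. To our knowledge, rates that are sharp at each signal have not been available for general $s$ or $d$, and the threshold $s=2+d/2$ is new.

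Section \ref{sec.rate} contains the assumptions and the definition of the rate. The theorems are stated in Section \ref{sec.main} and illustrated in Section \ref{sec.examples}. All proofs are in the appendix.

{\it Notation:} We write $a\lesssim b$ if $a\leq Cb$ for a constant that depends only on the model and on the parameters of the function class, and $a\asymp b$ if also $b\lesssim a$. As in \cite{rsh}, $\lfloor a\rfloor$ denotes the largest integer strictly below $a$. The H\"older and Sobolev norms on $\R^d$ are $\|\cdot\|_{C^\beta}$ and $\|\cdot\|_{H^s}$, and $B(x,L)$ is a closed ball. We fix a smooth radial function $0\leq\chi\leq1$ that is supported in $B(0,1)$ and equals one on $B(0,1/2)$. The bump of radius $w$ is $b_w(y)=w^\beta\chi(y/w)$.

\section{Parameter spaces and the local rate}
\label{sec.rate}

Throughout, $\kappa$ is a probability density such that, for some $s>d/2$ and $A_0>0$,
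\begin{align}
	\int e^{A_0|y|}\kappa(y)dy<\infty, \qquad |\widehat\kappa(\xi+i\xi')|\asymp(1+|\xi|)^{-s} \quad \text{for } \xi\in\R^d,\ |\xi'|\leq A_0.
	\label{eq.symbol}
\end{align}
In model \eqref{eq.W}, we assume that $K$ maps $L^\infty$ boundedly into $C^\nu$ for some $\nu>d/2$, and that $h$ is smooth with non-vanishing derivative near a compact interval $V$. In model \eqref{eq.P}, we assume that $s>d$ and that for some $0<A<2A_0$,
\begin{align}
	\kappa(y)\lesssim e^{A|y-z|}\kappa(z) \quad\text{for all } y,z\in\R^d.
	\label{eq.tempered}
\end{align}
The Mat\'ern kernels $\widehat\kappa(\xi)=(1+|\xi|^2)^{-s/2}$ satisfy these conditions for all $s$ in the stated ranges. They include the Laplace kernel. In model \eqref{eq.W} one may also take $\widehat\kappa(\xi)=(1+i\xi)^{-s}$, which is $s$-fold integration with exponential damping.

The parameter space is
\begin{align*}
	\mF=\mF^\beta(R)=\{f\geq0:\|f\|_{C^\beta}\leq R\},
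\end{align*}
with the additional requirement in model \eqref{eq.W} that $Kf$ takes values in $V$. In model \eqref{eq.P}, the intensity may be arbitrarily small. A sequence $(f_n)\subset\mF$ is called {\it interior} if $\limsup_n\|f_n\|_{C^\beta}<R$ and, in model \eqref{eq.W}, the values of $Kf_n$ stay in a compact subset of the interior of $V$. Interior functions are allowed to vanish. The local noise level is
\begin{align*}
	\eps_n(f,x)=n^{-1/2} \ \text{ in model \eqref{eq.W}}, \qquad \eps_n(f,x)=\Big(\frac{Kf(x)+1/n}{n}\Big)^{1/2} \ \text{ in model \eqref{eq.P}}.
\end{align*}

Put $\gamma=s-d/2$ and $N=\lfloor\gamma/2\rfloor$. Let $\mP_x$ be the set of real polynomials $q$ of degree at most $N$ with $q(x)=1$. For a noise level $\eps$, define
\begin{align}
	\lambda_L=\min_{q\in\mP_x}\int_{B(x,L)}q(y)^2\big(f(y)+\eps L^{-s-d/2}\big)dy, \qquad \Lambda(f,x;\eps)=\inf_{0<L\leq1}\lambda_L .
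	\label{eq.christoffel}
\end{align}
Thus $\lambda_L$ is the Christoffel function at $x$ of the weight $f+\eps L^{-s-d/2}$ on $B(x,L)$. It is the reciprocal of the top left entry of the inverse of the moment matrix centred at $x$. Classically, such a function bounds the mass that a measure with given moments can place at $x$, see \cite{nevai}. If $s\leq2+d/2$, then $N=0$ and
\begin{align*}
	\Lambda(f,x;\eps)\asymp\inf_{0<L\leq1}\Big\{\int_{B(x,L)}f+\eps L^{-\gamma}\Big\}.
\end{align*}
The local rate is
\begin{align}
	r(f,x;\eps)=\eps^{\frac{\beta}{\beta+s+d/2}}\wedge\Lambda(f,x;\eps)^{\frac{\beta}{\beta+d}}, \qquad r_n(f,x)=r\big(f,x;\eps_n(f,x)\big).
	\label{eq.rate}
\end{align}
The first term equals $\ell_0^\beta$, where $\ell_0=\eps^{1/(\beta+s+d/2)}$ is the usual resolution limit. We often use that
\begin{align}
	\ell_0^{\beta+d}=\eps\ell_0^{-\gamma}, \qquad \lambda_L\gtrsim\eps L^{-\gamma}, \qquad r(f,x;u\eps)\leq u\,r(f,x;\eps)\ \text{ for } u\geq1.
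	\label{eq.basic}
\end{align}
In particular, $r_{n/\log n}(f,x)\leq r_n(f,x)\log n$.

\section{Main results for the inverse problem}
\label{sec.main}

A confidence interval for $f(x)$ has level $1-\alpha$ if it contains $f(x)$ with probability at least $1-\alpha$ for every $f\in\mF$. Randomized procedures are allowed.

\subsection{Upper bounds}
\label{sec.upper}

The procedure only uses estimates of local moments of $f$. These are provided by the following lemma, in which $t=\log n/n$.

\begin{lem}\label{lem.noise}
There is a statistic $\widehat\eps$, and there are statistics $T(\phi)$ that are linear in the smooth function $\phi$ supported in $B(x,1)$, with the following property. For every $f\in\mF$ and $\eps=\eps_{n/\log n}(f,x)$, each of the events $\eps\leq\widehat\eps\leq C\eps$ and
\begin{align}
	\Big|T(\phi)-\int\phi f\Big|\leq C\big(\eps\|\phi\|_{H^s}+t\|\phi\|_{H^s}^{1/2}\|\phi\|_{H^{s+d}}^{1/2}\big)
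	\label{eq.noise}
\end{align}
has probability at least $1-Cn^{-2}$. The statistics and $C$ do not depend on $\beta$.
\end{lem}

Fix $0<\beta_1\leq\beta_2$ and $R$. Let $k$ be a smooth kernel of order larger than $\beta_2$ supported in $B(0,1)$, and write $k_L=L^{-d}k((\cdot-x)/L)$ and $\chi_L=\chi((\cdot-x)/L)$. For $\beta\in[\beta_1,\beta_2]$ and sufficiently large constants $C_1,C_2$, we proceed as follows.
\begin{enumerate}
\item Let $\widehat\ell$ be the smallest number of the form $2^{-j}$ that is at least $\widehat\eps^{\,1/(\beta+s+d/2)}\vee(t/\widehat\eps)^{2/d}$, truncated at one.
\item Let $\widehat\Lambda$ be the positive part of the infimum, over dyadic $L\in[\widehat\ell,1]$ and $q\in\mP_x$, of
\begin{align}
	T(\chi_Lq^2)+C_1\widehat\eps L^{-s-d/2}\int_{B(x,L)}q^2 .
	\label{eq.emp}
\end{align}
\item If $\widehat\Lambda\leq\widehat\ell^{\,\beta+d}$, set $I^\beta=[0,C_2\widehat\Lambda^{\beta/(\beta+d)}]$. Otherwise, let $I^\beta$ be the interval with centre $T(k_{\widehat\ell})$ and radius $C_2\widehat\ell^{\,\beta}$.
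\item Intersect the intervals $I^\beta$ for $\beta=\beta_1,\beta_1+1/\log n,\ldots$ in this order, stopping at $\beta_2$. Let $\widehat f(x)$ be the left endpoint of the last non-empty intersection.
\end{enumerate}
The last step is the intersection of confidence intervals rule of \cite{gn}.

\begin{thm}\label{thm.upper}
In both models there is a constant $C$ such that for all $\beta\in[\beta_1,\beta_2]$, $f\in\mF^\beta(R)$, $x\in\R^d$ and $n\geq C$,
\begin{align*}
	\P_f\Big(f(x)\in I^\beta \ \text{ and }\ |I^\beta|+|\widehat f(x)-f(x)|\leq C\,r_{n/\log n}(f,x)\Big)\geq1-\frac Cn .
\end{align*}
\end{thm}

The estimator does not use $\beta$. The interval does, which is in general unavoidable \cite{low}.

\subsection{Lower bounds}

Let $\vartheta_n=\sqrt{\log n}$ if $\gamma$ is an integer, and $\vartheta_n=1$ otherwise.

\begin{thm}\label{thm.lower}
Suppose that $d=1$ or $s\leq2+d/2$. In both models, for any $\beta,R>0$, $\alpha\in(0,1/2)$, $x\in\R^d$ and any interior sequence $(f_n)$, there is $c>0$ such that the following holds for all large $n$.
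\begin{itemize}
\item[(i)] Every estimator $\widetilde f(x)$ satisfies
\begin{align*}
	\sup_{\substack{f\in\mF\\ \TV(\P_f,\P_{f_n})\leq1/2}}\P_f\Big(|\widetilde f(x)-f(x)|\geq c\,r_n(f,x)/\vartheta_n\Big)\geq\frac14 .
\end{align*}
\item[(ii)] Every confidence interval $I$ of level $1-\alpha$ satisfies
\begin{align*}
	\P_{f_n}\big(|I|\geq c\,r_n(f_n,x)/\vartheta_n\big)\geq\tfrac12-\alpha .
\end{align*}
\end{itemize}
\end{thm}

Part (i) is a local lower bound of the type used in \cite{rsh}. We use total variation neighbourhoods because in model \eqref{eq.P} the Kullback-Leibler divergence from $f_n=0$ is infinite. Part (ii) involves no supremum. Even an interval designed for one given $f_n$ cannot be shorter there than $I^\beta$, apart from a logarithmic factor.

The threshold $\gamma=2$ arises as follows. To hide a bump at $x$, one must cancel its moments up to order $\gamma$. Its mass can be taken from any nearby part of $f$, and the first moment can then be balanced by adding a second bump. This fails for the second moment if $f$ is concentrated near a thin set. A non-negative test function vanishing on that set then detects the bump. On the line, we show that such a test function can always be replaced by the square of a polynomial times a cutoff.

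\subsection{The case $d\geq2$ and $s>2+d/2$}

In higher dimensions the thin set can be a rough curve, which has too many degrees of freedom to be learned from the data.

\begin{thm}\label{thm.impossible}
Let $d\geq2$, $s>2+d/2$, $\beta>0$ and $\alpha\in(0,1/2)$. In either model, suppose that some interior function $f_0\neq0$ vanishes near $x$. Then there are $c>0$, numbers $\rho_n>0$ and finite sets $\mG_n$ of interior functions such that for all large $n$:
\begin{itemize}
\item[(i)] for each $f\in\mG_n$ there is a confidence interval of level $1-O(1/n)$ whose length is at most $\rho_n$ with $\P_f$-probability $1-O(1/n)$;
\item[(ii)] every confidence interval $I$ of level $1-\alpha$ satisfies
\begin{align*}
	\max_{f\in\mG_n}\P_f\big(|I|\geq n^c\rho_n\big)\geq\tfrac12-\alpha .
\end{align*}
\end{itemize}
\end{thm}

Hence a confidence interval that is optimal at every interior function, up to logarithmic factors, exists if and only if $d=1$ or $s\leq2+d/2$.

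\section{Examples and comparison with pre-smoothing}
\label{sec.examples}

We evaluate \eqref{eq.rate} in several situations, writing $\eps=\eps_n(f,x)$.

{\it Bright points.} If $f(x)\gtrsim\ell_0^\beta$, then Lemma \ref{lem.poly} gives $\Lambda\gtrsim\ell_0^{\beta+d}$ and so $r_n\asymp\ell_0^\beta$. In the Poisson model this is $(Kf(x)/n)^{\beta/(2\beta+2s+d)}$, the analogue of the second regime in \eqref{eq.direct}.

{\it Low counts.} If $Kf(x)\leq1/n$ in the Poisson model, then $\Lambda\asymp1/n$ and $r_n\asymp n^{-\beta/(\beta+d)}$. This is the first regime in \eqref{eq.direct}, with no loss from the blurring.

{\it Dark regions.} If $f$ vanishes on a fixed ball around $x$, then $\Lambda\asymp\eps$ and $r_n\asymp\eps^{\beta/(\beta+d)}$. For fixed $f\neq0$ the rate is $n^{-\beta/(2\beta+2d)}$ in both models.

{\it Isolated zeros.} If $f(y)\asymp|y-x|^a$ near $x$ with $a\geq\beta$, then $\lambda_L\asymp L^{a+d}+\eps L^{-\gamma}$ for small $L$, and
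\begin{align*}
	r_n\asymp\eps^{\frac{\beta}{\beta+d}\cdot\frac{a+d}{a+d+\gamma}}.
\end{align*}
As $a$ increases from $\beta$ to infinity, this runs through all exponents between the bright and the dark one. Throughout, $f(x)=0$ and $Kf(x)$ can be kept of order one.

{\it Next to a narrow source.} Let $d=1$ and $s>5/2$. Suppose that on $B(x,1)$ the signal is a single bump of radius $\tau=\eps^{1/(\beta+3)}$, centred at distance $\eta\gg\tau^{2/\gamma}$ from $x$. A linear $q$ vanishing at the source gives $\Lambda\lesssim\eps\eta^{-2}$, while $q=1$ gives only $\eps\eta^{-\gamma}$. The polynomials in \eqref{eq.christoffel} are therefore needed.

The reduction to a deterministic problem cannot reproduce these error bounds. If $Kf\asymp1$, pre-smoothing as in \cite{rsh} leaves a noise level of order $\delta_n=n^{-(\beta+s)/(2\beta+2s+d)}$, up to logarithms. For bounded $\kappa$, adding a bump of mass $\delta_n$ to $f$ changes $Kf$ uniformly by $O(\delta_n)$. No second step that knows only this noise level can thus certify an error below $\delta_n^{\beta/(\beta+d)}$. In a dark region, this exceeds $r_n$ by a power of $n$.

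When $\beta$ is known, point estimation is easier than inference. In model \eqref{eq.W}, setting a kernel estimator to zero below its error bound gives an error of order $f(x)\wedge\ell_0^\beta$, up to logarithms. This is at most of order $r_n$, but unlike $I^\beta$ it provides no observable bound of that size.

Three cases are not covered. We do not treat model \eqref{eq.W} when $Kf$ approaches an irregular point of $h$, so that our results for vanishing intensities concern the Poisson model itself. Kernels with $s\leq d/2$ are excluded; for $s<d/2$ the bump $b_{\ell_0}$ has $H^{-s}$-norm of order $\eps$, so non-negativity brings no gain in model \eqref{eq.W}. Finally, tomographic operators are not of the form \eqref{eq.symbol}.

\appendix

\section*{Appendix}

Section \ref{sec.proofs} proves the theorems. The lemmas used there are proved in Section \ref{sec.technical}.

\section{Proofs}
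\label{sec.proofs}

\begin{proof}[Proof of Theorem \ref{thm.upper}]
Let $\eps=\eps_{n/\log n}(f,x)$, so that $t\leq\eps\lesssim\sqrt t$. We work on the event that $\eps\leq\widehat\eps\leq C\eps$ and that \eqref{eq.noise} holds for all $\phi=u((\cdot-x)/L)$, where $L\in[1/n,1]$ is dyadic and $u$ is either $k$ or $\chi$ times a monomial of degree at most $2N$. This event does not depend on $\beta$ and has probability $1-O(1/n)$.

Put $\ell_1=(t/\eps)^{2/d}$. Then $\widehat\ell\geq\ell_0\geq1/n$ and $\widehat\ell\asymp\ell_0\vee\ell_1$. For $L\geq\widehat\ell$ we have $tL^{-d/2}\lesssim\eps$, so the right-hand side of \eqref{eq.noise} is $O(\eps L^{-\gamma})$. By linearity and equivalence of norms on polynomials,
\begin{align*}
	\Big|T(\chi_Lq^2)-\int\chi_Lq^2f\Big|\lesssim\eps L^{-s-d/2}\int_{B(x,L)}q^2, \qquad |T(k_{\widehat\ell})-f(x)|\lesssim\eps\widehat\ell^{\,-s-d/2}+\widehat\ell^{\,\beta}\lesssim\widehat\ell^{\,\beta}.
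\end{align*}
For large $C_1$, the expression \eqref{eq.emp} is therefore a positive definite form in $q$. It is at least $\int\chi_Lq^2f$ and at most a multiple of the integral in \eqref{eq.christoffel}.

{\it Coverage.} If $\widehat\Lambda>\widehat\ell^{\,\beta+d}$, then $f(x)\in I^\beta$ by the last display. Otherwise, let $(L,q)$ attain $\widehat\Lambda$ and put $w=\widehat\Lambda^{1/(\beta+d)}/2\leq L/2$. Since $\int_{B(x,w)}q^2\gtrsim w^d$, Lemma \ref{lem.poly} yields $f(x)\lesssim w^\beta+\widehat\Lambda w^{-d}\lesssim\widehat\Lambda^{\beta/(\beta+d)}$.

{\it Length.} We have $|I^\beta|\lesssim(\widehat\ell^{\,\beta+d}\wedge\widehat\Lambda)^{\beta/(\beta+d)}$. Rounding $L$ down to a dyadic number shows that $\widehat\Lambda\lesssim\lambda_L$ for all $L\in[\widehat\ell,1]$. By \eqref{eq.basic}, both $\ell_0^{\beta+d}$ and $\lambda_L$ with $L<\widehat\ell$ are at least of order $\eps\widehat\ell^{\,-\gamma}$. It therefore suffices to show that
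\begin{align*}
	\widehat\ell^{\,\beta+d}\wedge\widehat\Lambda\lesssim\eps\widehat\ell^{\,-\gamma}.
\end{align*}
If $\ell_1\leq\ell_0$, which always holds in model \eqref{eq.W}, this follows from \eqref{eq.basic}. Otherwise we are in model \eqref{eq.P}, where $2\gamma/d\geq1$ and hence
\begin{align*}
	\eps\widehat\ell^{\,-\gamma}\asymp\eps(\eps/t)^{2\gamma/d}\geq\eps^2/t=Kf(x)+t .
\end{align*}
Since $\kappa$ is bounded below on $B(0,1)$, we also have $\widehat\Lambda\lesssim\lambda_1\lesssim Kf(x)+\eps\lesssim\eps^2/t$.

{\it Adaptation.} For $\beta_1\leq\beta'\leq\beta$ we have $\|f\|_{C^{\beta'}}\lesssim R$. For large $C_2$, all the intervals $I^{\beta'}$ thus contain $f(x)$. If $\beta'$ is the largest grid point not exceeding $\beta$, then $\widehat f(x)\in I^{\beta'}$ and $|\widehat f(x)-f(x)|\leq|I^{\beta'}|$. As $1/n\lesssim\eps\lesssim\Lambda\lesssim1$, replacing $\beta'$ by $\beta$ changes \eqref{eq.rate} only by a bounded factor.
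\end{proof}

The lower bound rests on the following deterministic statement. Let $\vartheta=\sqrt{\log(1/\eps)}$ if $\gamma$ is an integer, and $\vartheta=1$ otherwise.

\begin{prop}\label{prop}
Suppose that $d=1$ or $\gamma\leq2$. For all sufficiently small $\eps$ and all $f\geq0$ with $\|f\|_{C^\beta}\leq R$, there is a function $\delta$ supported in $B(x,1)$ such that
\begin{align*}
	\delta\geq-f, \qquad \|\delta\|_{C^\beta}\lesssim1, \qquad \|\delta\|_{H^{-s}}\lesssim\eps, \qquad |\delta(x)|\gtrsim r(f,x;\eps)/\vartheta .
\end{align*}
\end{prop}

In the proof we take $x=0$ and put $m=\Lambda\wedge\ell_0^{\beta+d}$, so that $r=m^{\beta/(\beta+d)}$.

\begin{proof}[Proof for $\gamma\leq2$]
Let $w=m^{1/(\beta+d)}\leq\ell_0$ and define $L$ by $|B(0,1)|\eps L^{-\gamma}=m/2$. Then $L\gtrsim\ell_0\geq w$. If $L>1/8$, take $\delta=b_w$. Since $s>d/2$, we have $\|\delta\|_{H^{-s}}\lesssim\int\delta\lesssim m\lesssim\eps$.

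If $L\leq1/8$, then $\lambda_L\geq m$ and $N=0$ give $\int_{B(0,L)}f\geq m/2$. Let
\begin{align*}
	u=\frac m2\cdot\frac{\chi_{2L}f}{\int\chi_{2L}f}\leq f,
\end{align*}
and let $z\in B(0,2L)$ be the barycentre of $u$. On $B(0,2L)$, derivatives of $f$ of order $j\leq\lfloor\beta\rfloor$ are bounded by a multiple of $L^{-j}(\sup_{B(0,2L)}f+L^\beta)$. The product rule and Lemma \ref{lem.poly} thus give
\begin{align*}
	\|\chi_{2L}f\|_{C^\beta}\lesssim1+L^{-\beta}\sup_{B(0,2L)}f\lesssim1+L^{-\beta-d}\int_{B(0,L)}f,
\end{align*}
and so $\|u\|_{C^\beta}\lesssim1+mL^{-\beta-d}\lesssim1$.

Let $b$ be the multiple of $b_w$ with mass $m/4$. For $|e|\leq w$ put
\begin{align*}
	\delta_e=b(\cdot-e)+b(\cdot-2z+e)-u .
\end{align*}
This function has vanishing moments of order zero and one, has $L^1$-norm at most $m$, and is supported in $B(0,4L+2w)$. Hence $|\widehat\delta_e(\xi)|\lesssim m(1\wedge L^2|\xi|^2)$. Integration gives $\|\delta_e\|_{H^{-s}}\lesssim\vartheta mL^\gamma\lesssim\vartheta\eps$, where a logarithm occurs only for $\gamma=2$. Choose $e$ with $|e|=w$ and $e\cdot z\leq0$. Then both bumps in $\delta_e$ vanish at the origin, so $\delta_0(0)-\delta_e(0)\gtrsim w^\beta$. One of $\delta_0/\vartheta$ and $\delta_e/\vartheta$ therefore has the required properties.
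\end{proof}

\begin{proof}[Proof for $d=1$]
Let $C_0$ bound the $C^\beta$-norm of all finite sums of disjointly supported bumps $\pm b_u(\cdot-z)$ with $u\leq1$. Let $\mD$ be the convex set of functions $\delta$ supported in $[-1,1]$ with $\delta\geq-f$ and $\|\delta\|_{C^\beta}\leq C_0$. Define
\begin{align*}
	\Omega=\sup\{\delta(0):\delta\in\mD,\ \|\delta\|_{H^{-s}}\leq\eps\}>0, \qquad w=\theta m^{1/(\beta+1)}\leq\ell_0 .
\end{align*}
The constant $\theta\in(0,1)$ is chosen at the end, and no implicit constant depends on it. It suffices to prove that $\vartheta\Omega\gtrsim w^\beta$, and we may assume that $\Omega\leq w^\beta/2$.

{\it Step 1: duality.} This step follows the approach of Donoho \cite{donoho}. Rescaling shows that $\delta(0)\leq\Omega+(\Omega/\eps)\|\delta\|_{H^{-s}}$ for all $\delta\in\mD$. Balls of $H^s$ are weakly compact, so the minimax theorem gives a function $\phi$ with
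\begin{align}
	\|\phi\|_{H^s}\leq\Omega/\eps, \qquad \delta(0)-\int\phi\delta\leq\Omega \quad\text{for all } \delta\in\mD.
	\label{eq.dual}
\end{align}
Taking $\delta=b_w$, we obtain
\begin{align}
	\sup_{|y|\leq w}|\phi(y)|\geq\frac1{4w}.
	\label{eq.peak}
\end{align}

{\it Step 2: reduction to a polynomial.} Put $a=\vartheta\Omega/\eps$, $j_0=\lfloor\gamma\rfloor$ and $M(u)=\max_{j\leq j_0}|\phi^{(j)}(0)|u^j$. By the Sobolev embedding, $M(1)\leq C_3a$ for some $C_3\geq1$, and
\begin{align*}
	|\phi^{(j_0)}(y)-\phi^{(j_0)}(0)|\lesssim au^{\gamma-j_0} \quad\text{whenever } |y|\leq u \text{ and } \ell_0\leq u\leq1.
\end{align*}
The factor $\vartheta$ accounts for the logarithm in this embedding when $\gamma$ is an integer. In particular, $\sup_{|y|\leq u}|\phi(y)|\lesssim M(u)+au^\gamma$ for such $u$.

Let $c>0$ be a small constant and $u_1=100\ell_0/c$. If $M(u_1)\leq C_3au_1^\gamma$, then \eqref{eq.peak} gives $1/w\lesssim a\ell_0^\gamma=\vartheta\Omega/\ell_0^{\beta+1}$, and we are done. Otherwise there is $u\in[u_1,1]$ with $M(u)=C_3au^\gamma$. Let $j$ attain the maximum in $M(u)$, and put $L=cu\geq100\ell_0$ and $I=[-L,L]$. Taylor's formula gives, for $y\in I$,
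\begin{align*}
	|\phi^{(j)}(y)-\phi^{(j)}(0)|\lesssim c^{\gamma-j_0}C_3au^{\gamma-j}=c^{\gamma-j_0}|\phi^{(j)}(0)|,
\end{align*}
with a constant that does not depend on $c$. We fix $c$ so small that Lemma \ref{lem.relative} applies. It yields a polynomial $p$ of degree at most $j_0$ with $|p-\phi|\leq|\phi|/2$ on $I$. Thus $p$ and $\phi$ have the same sign and comparable size on $I$, and $S=\sup_I|p|$ satisfies
\begin{align}
	S\geq\sup_{|y|\leq w}|p(y)|\gtrsim1/w, \qquad \eps L^{-\gamma}S\lesssim\vartheta\Omega .
	\label{eq.S}
\end{align}

{\it Step 3: $p$ is small where $f$ can be perturbed.} Let $C_4$ be a large constant. Call an interval $Q\subset I$ {\it usable} if $p\leq0$ on $Q$ or if $\sup_Qf\geq C_4|Q|^\beta$. We claim that every family of usable intervals with disjoint interiors satisfies
\begin{align}
	\sum_Q|Q|^{\beta+1}\sup_Q|p|\lesssim\Omega .
	\label{eq.usable}
\end{align}
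We may assume that the family is finite. Each $Q$ contains an interval $Q'$ of length $|Q'|\asymp|Q|$, not having $0$ in its interior, on which $|p|\gtrsim\sup_Q|p|$ and either $p\leq0$ or $f\geq|Q|^\beta$. For the first type of usable interval, this follows from Markov's inequality for polynomials. For the second type, let $P$ be a Taylor polynomial of $f$ on $Q$, so that $|f-P|\lesssim|Q|^\beta$. By Markov's inequality and Lemma \ref{lem.poly}(i), we can choose $Q'$ on which $|pP|\gtrsim\sup_Q|p|\sup_Q|P|$. Then both factors are comparable to their suprema on $Q'$, and $f\geq|Q|^\beta$ there if $C_4$ is large.

Place on each $Q'$ the bump of radius $|Q'|/2$, with the sign opposite to that of $p$. The sum $\delta$ of these bumps lies in $\mD$ and vanishes at $0$. Now \eqref{eq.dual} gives $\int|\phi\delta|\leq\Omega$, which proves \eqref{eq.usable}.

If some usable interval has length at least $L/12$, then \eqref{eq.usable}, Lemma \ref{lem.poly}(i) and \eqref{eq.S} give $\Omega\gtrsim L^{\beta+1}/w\geq w^\beta$, and we are done. Assume that there is no such interval. The maximal dyadic subintervals $Q$ of $I$ with $\sup_Qf\geq C_4|Q|^\beta$ cover $\{f>0\}\cap I$. Each has a parent that fails this condition, so $\sup_Qf\lesssim|Q|^\beta$. By \eqref{eq.usable},
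\begin{align}
	\int_I|p|f\lesssim\Omega .
	\label{eq.pf}
\end{align}

{\it Step 4: passing to a square.} Since long intervals are not usable, there are $v_-\in[-L/3,-L/4]$ and $v_+\in[L/4,L/3]$ at which $p$ is positive. List the roots of $p$ in $(v_-,v_+)$ with multiplicity as $y_1\leq y_1'\leq y_2\leq y_2'\leq\cdots$. Their number is even, and $p\leq0$ on $J_i=[y_i,y_i']$. The concentric triples $3J_i$ lie in $I$.

In the factorization of $p$, replace $(y-y_i)(y-y_i')$ by $(y-y_i)^2+|J_i|^2$. Replace each factor $y-z$ with any other real root $z$ by $|z|$, and the leading coefficient by its absolute value. The result has the form $|G|^2$ for a complex polynomial $G$ of degree at most $N$. On $I_0=[-L/8,L/8]$,
\begin{align}
	|p|\lesssim|G|^2\lesssim|p|+\sum_i\mathbf 1_{3J_i}\sup_{J_i}|p| .
	\label{eq.square}
\end{align}
Indeed, $|y-z|\asymp|z|$ on $I_0$ for the other real roots. The $i$-th new quadratic factor dominates the old one up to a constant, and is comparable to it outside $3J_i$. This gives the first inequality, and the second one outside $\bigcup_i3J_i$. For the remaining $y$, let $J$ be the longest $J_i$ with $y\in3J_i$. Every new factor at $y$ is then at most a multiple of the supremum over $3J$ of the modulus of the old factor. Lemma \ref{lem.poly}(i) gives $|G(y)|^2\lesssim\sup_J|p|$.

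By Lemma \ref{lem.poly}, $\sup_{J_i}|p|\int_{3J_i}f\lesssim\int_{J_i}|p|f+|J_i|^{\beta+1}\sup_{J_i}|p|$. Together with \eqref{eq.usable}--\eqref{eq.square}, this shows that
\begin{align*}
	\int_{I_0}|G|^2f\lesssim\Omega, \qquad \sup_{I_0}|G|^2\lesssim S .
\end{align*}

{\it Step 5: normalization at the origin.} Move every root of $G$ of modulus less than $2w$ to the point $2iw$, and call the result $G_*$. Comparing factors, we find that $|G_*(y)|\asymp|G(y)|$ for $|y|\geq4w$, and that
\begin{align*}
	S_0:=|G_*(0)|^2\asymp\sup_{|y|\leq4w}|G_*(y)|^2\asymp\sup_{|y|\leq4w}|G(y)|^2\gtrsim1/w .
\end{align*}
The last bound uses \eqref{eq.S} and \eqref{eq.square}. Since $[-4w,4w]\subset I_0$, Lemma \ref{lem.poly} gives $S_0\int_{-4w}^{4w}f\lesssim\Omega+S_0w^{\beta+1}$. Hence $\int_{I_0}|G_*|^2f\lesssim\Omega+S_0w^{\beta+1}$ and $\sup_{I_0}|G_*|^2\lesssim S$. Using $q=\operatorname{Re}(G_*/G_*(0))\in\mP_0$ in \eqref{eq.christoffel}, and then \eqref{eq.S}, we get
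\begin{align*}
	\Lambda\leq\lambda_{L/8}\lesssim\frac{\Omega+\eps L^{-\gamma}S}{S_0}+w^{\beta+1}\lesssim w\vartheta\Omega+\theta^{\beta+1}\Lambda .
\end{align*}
For small $\theta$ the last term is absorbed on the left. Thus $w^{\beta+1}\leq\Lambda\lesssim w\vartheta\Omega$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.lower}]
Let $\eps=\eps_n(f_n,x)\geq1/n$ and $f_n'=f_n+c_0\delta$, where $\delta$ is given by Proposition \ref{prop} and $c_0$ is small. Since $(f_n)$ is interior, $f_n'\in\mF$.

In model \eqref{eq.W}, the Kullback-Leibler divergence between $\P_{f_n'}$ and $\P_{f_n}$ is at most a multiple of $nc_0^2\|K\delta\|_2^2\lesssim c_0^2$. In model \eqref{eq.P} it is at most $nc_0^2\int(K\delta)^2/Kf_n$. By \eqref{eq.tempered},
\begin{align}
	e^{-A|y-x|}Kf(x)\lesssim Kf(y)\lesssim e^{A|y-x|}Kf(x) \quad\text{for all } f\in\mF.
	\label{eq.Kf}
\end{align}
If $Kf_n(x)\geq1/n$, Lemma \ref{lem.weight} thus again gives the bound $O(c_0^2)$. If $Kf_n(x)<1/n$, then $\Lambda\leq\lambda_1\lesssim1/n$, and we use instead the bump $\delta$ at $x$ of radius $n^{-1/(\beta+d)}$. It has all the properties in Proposition \ref{prop}, and the total variation distance is at most $nc_0\int\delta\lesssim c_0$. In all cases we can arrange that
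\begin{align*}
	\TV(\P_{f_n'},\P_{f_n})\leq\tfrac12-\alpha, \qquad |f_n'(x)-f_n(x)|\gtrsim r_n(f_n,x)/\vartheta_n .
\end{align*}
Under $\P_{f_n}$, an interval of level $1-\alpha$ contains both $f_n(x)$ and $f_n'(x)$ with probability at least $1/2-\alpha$. This proves (ii).

Part (i) follows from the usual two-point argument once we know that $r_n(f_n',x)\lesssim r_n(f_n,x)$. In model \eqref{eq.P}, \eqref{eq.Kf} gives $Kf_n'(x)\lesssim Kf_n(x)+\|K\delta\|_2\lesssim Kf_n(x)+1/n$, so $\eps_n(f_n',x)\lesssim\eps$. Moreover, for $q\in\mP_x$ and $L\leq1$,
\begin{align*}
	\int_{B(x,L/2)}q^2f_n'\leq\int\chi_Lq^2f_n+C\eps\|\chi_Lq^2\|_{H^s}\lesssim\int_{B(x,L)}q^2\big(f_n+\eps L^{-s-d/2}\big).
\end{align*}
Hence $\Lambda(f_n',x;\eps)\lesssim\Lambda(f_n,x;\eps)$, and \eqref{eq.basic} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.impossible}]
Let $\eps=n^{-1/2}$ and fix $\gamma'\in(2,\gamma\wedge3)$. Define $\ell$ by
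\begin{align*}
	a=\ell^{\gamma-1/2}, \qquad \eta=\ell^{1/10}, \qquad \tau=a\eta, \qquad \tau^{\beta+d+2}=\eps\ell .
\end{align*}
Then $\ell$ is a positive power of $\eps$, $a\leq\ell^{3/2}$ and $\tau\ll a\ll\ell\ll\eta$. To ease notation, we assume that $x=\eta e_1$ and that $f_0$ vanishes on $B(0,1)$. The general case differs only by a translation and in the constants. Let $b=c_0b_\tau$ with $c_0$ small, and $\mu=\int b\asymp\eps\ell/\tau^2$.

Fix an integer $M\geq\gamma$. Consider sites $z=j\ell e_2\in B(0,1/4)$, $j\in\mathbb Z$, arranged in disjoint blocks of $M+1$ consecutive sites that cover all sites in $B(0,1/8)$. To the $j$-th site of a block, $0\leq j\leq M$, attach the coefficient $c_z=(-1)^j\binom Mj$. Give each block a sign $\omega_i$, write $\omega_z$ for the sign of the block containing $z$, and put
\begin{align*}
	f_\omega=f_0+\sum_zb(\cdot-z-\omega_zac_ze_1).
\end{align*}
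The bumps are disjoint, so these functions are interior for small $c_0$. They form the set $\mG_n$, and they vanish at $x$.

{\it Step 1: a short interval for each $f_\omega$.} Let
\begin{align*}
	v_\omega(y)=\sum_z\omega_zac_z\,\chi\big(2(y-z)/\ell\big), \qquad \phi_\omega(y)=\chi(y)\big(y_1-v_\omega(y)\big)^2\geq0 .
\end{align*}
On each bump $\phi_\omega\leq\tau^2$, so $\int\phi_\omega f_\omega\lesssim\mu\tau^2/\ell\lesssim\eps$. The functions $y_1v_\omega$ and $v_\omega^2$ are sums of $O(1/\ell)$ disjointly supported pieces of scale $\ell$ and size $O(a\ell)$. Computing integer orders and interpolating gives
\begin{align*}
	\|\phi_\omega\|_{H^\sigma}\lesssim1+a\ell^{1/2+d/2-\sigma}=1+\ell^{s-\sigma}.
\end{align*}
Since $\ell^d\geq\eps$, Lemma \ref{lem.noise} at the origin shows that $T(\phi_\omega)$ has error at most $C\sqrt t$ with probability $1-O(n^{-2})$, uniformly over $\mF$.

On $B(x,\eta/2)$ we have $\phi_\omega\geq\eta^2/4$. With this probability, $U=4\eta^{-2}(T(\phi_\omega)+C\sqrt t)_+$ is therefore an upper bound for $\int_{B(x,\eta/2)}f$. If $U\leq\eta^{\beta+d}$, Lemma \ref{lem.poly} gives $f(x)\leq C'U^{\beta/(\beta+d)}$, and we report $[0,C'U^{\beta/(\beta+d)}]$. Otherwise we report $[0,R]$. Under $f_\omega$ we have $U\lesssim\eta^{-2}\sqrt t\ll\eta^{\beta+d}$. This proves (i) with
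\begin{align*}
	\rho_n\asymp\big(\eta^{-2}\eps\sqrt{\log n}\big)^{\frac\beta{\beta+d}} .
\end{align*}

{\it Step 2: the signs cannot be learned.} We use the second moment method for mixtures \cite{ingster}. Let
\begin{align*}
	\bar b_z=\tfrac12\big(b(\cdot-z-ac_ze_1)+b(\cdot-z+ac_ze_1)\big), \qquad \bar f=f_0+\sum_z\bar b_z .
\end{align*}
Then $f_\omega-\bar f=\sum_i\omega_i\zeta_i$ for fixed functions $\zeta_i$. For $\|\phi\|_{H^s}\leq1$, put $\Phi=\phi\star b/\mu$. Both $\phi$ and $\Phi$ are bounded in $H^s$, and hence in $C^{\gamma'}$. Taylor expansion gives
\begin{align*}
	\int\phi\zeta_i=\mu a\sum_{z\in\text{block }i}c_z\partial_1\Phi(z)+O(\mu a^{\gamma'}).
\end{align*}
By the trace theorem, $u\mapsto\partial_1\Phi(ue_2)$ is bounded in $H^{\gamma-1/2}(\R)$. Up to sign, the sum is a value of its $M$-th difference $F$ with step $\ell$. Plancherel's theorem gives $\|F\|_2+\ell\|F'\|_2\lesssim\ell^{\gamma-1/2}=a$. Therefore $\sum_jF(j\ell)^2\lesssim\ell^{-1}\|F\|_2^2+\ell\|F'\|_2^2\lesssim a^2/\ell$, and
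\begin{align*}
	\sum_i\Big(\int\phi\zeta_i\Big)^2\lesssim\mu^2a^4/\ell\asymp\eps^2\ell\eta^{-4}=\eps^2\ell^{3/5}.
\end{align*}
By duality, $\|\sum_iu_i\zeta_i\|_{H^{-s}}^2\lesssim\eps^2\ell^{3/5}\sum_iu_i^2$ for all real numbers $u_i$.

In model \eqref{eq.P}, let $\Gamma_{ij}=n\int K\zeta_iK\zeta_j/K\bar f$. Since $K\bar f\geq Kf_0\gtrsim e^{-A|\cdot|}$, Lemma \ref{lem.weight} shows that $\Gamma$ has operator norm $O(\ell^{3/5})$. Let $\overline\P$ be the uniform mixture of the $\P_{f_\omega}$. For independent uniform sign vectors $\omega,\omega'$, which have length $O(1/\ell)$,
\begin{align*}
	\E_{\bar f}\Big(\frac{d\overline\P}{d\P_{\bar f}}\Big)^2=\E\exp(\omega^\top\Gamma\omega')\leq\E\exp(|\Gamma\omega|^2/2)\leq\exp(C\ell^{1/5})\to1 .
\end{align*}
In model \eqref{eq.W}, we first replace the drift $h(Kf_\omega)$ by $h(K\bar f)+h'(K\bar f)K(f_\omega-\bar f)$. The $L^2$-norm of the change is at most a multiple of
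\begin{align*}
	\|K(f_\omega-\bar f)\|_\infty\|K(f_\omega-\bar f)\|_2\lesssim\|f_\omega-\bar f\|_2\,\eps\ell^{-1/5}\lesssim\tau\ell^{-1/2}\eps\ell^{-1/5}=o(\eps),
\end{align*}
so this costs $o(1)$ in total variation. The same computation then applies with $\Gamma_{ij}=n\int h'(K\bar f)^2K\zeta_iK\zeta_j$. In both models, $\TV(\overline\P,\P_{\bar f})\to0$.

{\it Step 3: a large bump can be hidden next to $\bar f$.} Let $m=c_1\eps\eta^{-\gamma'}$ with $c_1$ small. Let $b'=c_0b_w$, where $w$ is chosen so that $\int b'=m$. As $m/\mu\lesssim\tau^2\ell^{-1}\eta^{-3}\to0$, we have $w\leq\tau$. Define
\begin{align*}
	\delta=b'(\cdot-\eta e_1)+b'(\cdot+\eta e_1)-\frac{2m}\mu\bar b_0+\theta\sum_{|z|\leq\eta}\big(b(\cdot-z)-\bar b_z\big),
\end{align*}
where $\bar b_0$ belongs to the site $z=0$ and $\theta$ solves $\tfrac12\theta\mu a^2\sum_{|z|\leq\eta}c_z^2=m\eta^2$. The left-hand side is of order $\theta\eps/\eta$, so $\theta\lesssim\eta^{3-\gamma'}\to0$. Hence $f'=\bar f+\delta$ is non-negative and lies in $\mF$.

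Take $\phi$ and $\Phi$ as in Step 2. By symmetry of the bumps and $a^2\leq\eta^{\gamma'}$, the first three terms of $\delta$ contribute $m\eta^2\partial_1^2\phi(0)+O(m\eta^{\gamma'})$ to $\int\phi\delta$. The last term contributes
\begin{align*}
	-\theta\mu\sum_{|z|\leq\eta}\Big(\tfrac12a^2c_z^2\partial_1^2\Phi(z)+O(a^{\gamma'})\Big)=-m\eta^2\partial_1^2\phi(0)+O(m\eta^{\gamma'}),
\end{align*}
because $\partial_1^2\Phi(z)=\partial_1^2\phi(0)+O(\eta^{\gamma'-2})$. The leading terms cancel, so $\|\delta\|_{H^{-s}}\lesssim c_1\eps$. As in the proof of Theorem \ref{thm.lower}, $\TV(\P_{f'},\P_{\bar f})\lesssim c_1$. Thus $\TV(\P_{f'},\overline\P)\leq1/2-\alpha$ for small $c_1$ and large $n$.

Under $\overline\P$, an interval of level $1-\alpha$ therefore contains both $0$ and $f'(x)$ with probability at least $1/2-\alpha$. The same must hold under one of the $\P_{f_\omega}$. Finally, $f'(x)\asymp m^{\beta/(\beta+d)}$, so
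\begin{align*}
	f'(x)/\rho_n\asymp\big(\eta^{2-\gamma'}/\sqrt{\log n}\big)^{\frac\beta{\beta+d}}\geq n^c
\end{align*}
for some $c>0$. This proves (ii).
\end{proof}

\section{Technical results}
\label{sec.technical}

\begin{lem}\label{lem.poly}
Let $Q$ be a ball of radius $u\lesssim1$, let $Q^*$ be a concentric dilate of $Q$ by a fixed factor, and let $p,p'$ be non-zero polynomials of bounded degree.
\begin{itemize}
\item[(i)] We have $\sup_{Q^*}|p|\lesssim|Q|^{-1}\int_Q|p|$ and $\sup_Q|p|\sup_Q|p'|\lesssim\sup_Q|pp'|$.
\item[(ii)] If $f\geq0$ and $\|f\|_{C^\beta}\leq R$, then $\sup_{Q^*}f\lesssim u^\beta+\int_Q|p|f\big/\int_Q|p|$.
\end{itemize}
\end{lem}

\begin{proof}
Part (i) follows by rescaling to the unit ball and using compactness of the unit sphere in a finite-dimensional space. For (ii), let $P$ be the Taylor polynomial of $f$ at the centre of $Q$, so that $|f-P|\lesssim u^\beta$ on $Q^*$. By (i),
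\begin{equation*}
	\sup_{Q^*}|P|\int_Q|p|\lesssim\int_Q|pP|\lesssim\int_Q|p|f+u^\beta\int_Q|p| . \qedhere
\end{equation*}
\end{proof}

The next lemma gives polynomial approximation with a small {\it relative} error. It is related in spirit to the preparation theorem and to Bony's study \cite{bony} of non-negative functions of one variable.

\begin{lem}\label{lem.relative}
Let $I\ni0$ be a compact interval and $\phi\in C^j(I)$. If $\phi^{(j)}(0)\neq0$ and $|\phi^{(j)}-\phi^{(j)}(0)|\leq|\phi^{(j)}(0)|/5$ on $I$, then there is a polynomial $p$ of degree at most $j$ with $|p-\phi|\leq|\phi|/2$ on $I$.
\end{lem}

\begin{proof}
Normalize so that $\phi^{(j)}(0)=j!$. All divided differences of $\phi$ of order $j$ then lie in $[4/5,6/5]$. Each $y\in I$ imposes a closed convex constraint on $p\in\R^{j+1}$, and any $j+1$ of these constraints define a compact set. By Helly's theorem, it suffices to satisfy the constraints at $j+2$ arbitrary points $y_0<\cdots<y_{j+1}$.

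Put $c_i=\prod_{l\neq i}(y_i-y_l)^{-1}$. A vector $(v_i)$ consists of the values of a polynomial of degree at most $j$ exactly when $\sum_ic_iv_i=0$. We thus need $|\sum_ic_i\phi(y_i)|\leq\tfrac12\sum_i|c_i\phi(y_i)|$. With $D=y_{j+1}-y_0$,
\begin{align*}
	\Big|\sum_ic_i\phi(y_i)\Big|=\frac{|\phi[y_1,\ldots,y_{j+1}]-\phi[y_0,\ldots,y_j]|}{D}\leq\frac2{5D},
\end{align*}
whereas
\begin{equation*}
	\sum_i|c_i\phi(y_i)|\geq\frac1D\Big|\sum_{i\geq1}(y_i-y_0)c_i\phi(y_i)\Big|=\frac{\phi[y_1,\ldots,y_{j+1}]}{D}\geq\frac4{5D}. \qedhere
\end{equation*}
\end{proof}

\begin{lem}\label{lem.weight}
Let $0<A<2A_0$, and let $\delta\in L^2$ and a smooth function $\phi$ be supported in $B(x,1)$. The solution $\psi$ of $K^*\psi=\phi$ satisfies $\|\psi\|_\infty^2\lesssim\|\phi\|_{H^s}\|\phi\|_{H^{s+d}}$, and
\begin{align*}
	\int\psi(y)^2e^{A|y-x|}dy\lesssim\|\phi\|_{H^s}^2, \qquad \int K\delta(y)^2e^{A|y-x|}dy\lesssim\|\delta\|_{H^{-s}}^2 .
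\end{align*}
\end{lem}

\begin{proof}
The first bound follows from $\|\psi\|_\infty^2\lesssim\|\psi\|_2\|\psi\|_{H^d}$ and \eqref{eq.symbol}. For the others take $x=0$. The weight $e^{A|y|}$ is bounded by a finite sum of functions $e^{2\xi'\cdot y}$ with $|\xi'|<A_0$. By the Paley-Wiener theorem, the Fourier transforms of $e^{\xi'\cdot y}\psi$ and $e^{\xi'\cdot y}K\delta$ are $\widehat\psi(\cdot+i\xi')$ and $(\widehat\kappa\widehat\delta)(\cdot+i\xi')$. By \eqref{eq.symbol}, their $L^2$-norms are of order $\|e^{\xi'\cdot y}\phi\|_{H^s}$ and $\|e^{\xi'\cdot y}\delta\|_{H^{-s}}$. Multiplication by $e^{\xi'\cdot y}$ is bounded in these norms for functions supported in $B(0,1)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem.noise}]
Write $g=Kf$ and let $\psi$ be as in Lemma \ref{lem.weight}, so that $\int\phi f=\int\psi g$ and $\|\psi\|_1+\|\psi\|_2\lesssim\|\phi\|_{H^s}$.

In model \eqref{eq.P}, let $T(\phi)=n^{-1}\int\psi\,d\Pi$. By \eqref{eq.Kf} and Lemma \ref{lem.weight}, its variance is at most a multiple of $g(x)\|\phi\|_{H^s}^2/n$. Bernstein's inequality gives \eqref{eq.noise}. It also shows that $n^{-1}\Pi(B(x,1))+t\asymp g(x)+t$ with probability $1-O(n^{-2})$. We can thus take $\widehat\eps^{\,2}=Ct\,(n^{-1}\Pi(B(x,1))+t)$.

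In model \eqref{eq.W}, take $\widehat\eps=\sqrt t$. We remove the link function by a one-step correction, a standard device in semiparametric estimation. Adding and subtracting an independent white noise produces independent observations $Y_1,Y_2$ with the same drift and noise level $\sqrt{2/n}$. From $Y_1$, form a kernel estimator of $h\circ g\in C^\nu$ with bandwidth $n^{-1/(2\nu+d)}$, clip it to $h(V)$ and apply $h^{-1}$. The resulting $\widehat g$ satisfies $(\E|\widehat g(y)-g(y)|^{2p})^{1/p}\leq C_pn^{-2\nu/(2\nu+d)}$ for all $y$ and $p\geq1$. Define
\begin{align*}
	T(\phi)=\int\psi\widehat g+\int\frac{\psi}{h'(\widehat g)}\big(dY_2-h(\widehat g)\,dy\big).
\end{align*}
Given $Y_1$, the error $T(\phi)-\int\psi g$ is Gaussian with variance $O(\|\psi\|_2^2/n)$. By Taylor's formula, its mean is at most a multiple of $\int|\psi|(\widehat g-g)^2$ in absolute value. By Minkowski's inequality, this integral has $L^p(\P)$-norm at most $C_p\|\psi\|_1n^{-2\nu/(2\nu+d)}$. Since $2\nu/(2\nu+d)>1/2$, Markov's inequality with large $p$ shows that it is at most $\|\psi\|_1n^{-1/2}$ with probability $1-O(n^{-2})$. A Gaussian tail bound completes the proof.
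\end{proof}

\begin{thebibliography}{99}

\bibitem{bertero} {\sc Bertero, M., Boccacci, P., Desider\`a, G., and Vicidomini, G.} Image deblurring with Poisson data: from cells to galaxies. {\em Inverse Problems 25} (2009), 123006.

\bibitem{bony} {\sc Bony, J.-M.} Sommes de carr\'es de fonctions d\'erivables. {\em Bull. Soc. Math. France 133} (2005), 619--639.

\bibitem{clx} {\sc Cai, T.~T., Low, M.~G., and Xia, Y.} Adaptive confidence intervals for regression functions under shape constraints. {\em Ann. Statist. 41} (2013), 722--750.

\bibitem{clason} {\sc Clason, C., Kaltenbacher, B., and Resmerita, E.} Regularization of ill-posed problems with non-negative solutions. arXiv:1805.01722 (2018).

\bibitem{donoho} {\sc Donoho, D.~L.} Statistical estimation and optimal recovery. {\em Ann. Statist. 22} (1994), 238--270.

\bibitem{djhs} {\sc Donoho, D.~L., Johnstone, I.~M., Hoch, J.~C., and Stern, A.~S.} Maximum entropy and the nearly black object. {\em J. Roy. Statist. Soc. Ser. B 54} (1992), 41--81.

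\bibitem{duembgen} {\sc D\"umbgen, L.} Optimal confidence bands for shape-restricted curves. {\em Bernoulli 9} (2003), 423--449.

\bibitem{fan} {\sc Fan, J.} On the optimal rates of convergence for nonparametric deconvolution problems. {\em Ann. Statist. 19} (1991), 1257--1272.

\bibitem{gn} {\sc Goldenshluger, A., and Nemirovski, A.} On spatially adaptive estimation of nonparametric regression. {\em Math. Methods Statist. 6} (1997), 135--170.

\bibitem{hohage} {\sc Hohage, T., and Werner, F.} Inverse problems with Poisson data: statistical regularization theory, applications and algorithms. {\em Inverse Problems 32} (2016), 093001.

\bibitem{ingster} {\sc Ingster, Y.~I., and Suslina, I.~A.} {\em Nonparametric Goodness-of-Fit Testing under Gaussian Models}. Springer, New York, 2003.

\bibitem{lepski} {\sc Lepski, O.~V., and Willer, T.} Oracle inequalities and adaptive estimation in the convolution structure density model. {\em Ann. Statist. 47} (2019), 233--287.

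\bibitem{low} {\sc Low, M.~G.} On nonparametric confidence intervals. {\em Ann. Statist. 25} (1997), 2547--2554.

\bibitem{morgenshtern} {\sc Morgenshtern, V.~I., and Cand\`es, E.~J.} Super-resolution of positive sources: the discrete setup. {\em SIAM J. Imaging Sci. 9} (2016), 412--444.

\bibitem{nevai} {\sc Nevai, P.} G\'eza Freud, orthogonal polynomials and Christoffel functions. A case study. {\em J. Approx. Theory 48} (1986), 3--167.

\bibitem{patschkowski} {\sc Patschkowski, T., and Rohde, A.} Adaptation to lowest density regions with application to support recovery. {\em Ann. Statist. 44} (2016), 255--287.

\bibitem{rsh} {\sc Ray, K., and Schmidt-Hieber, J.} Minimax theory for a class of nonlinear statistical inverse problems. {\em Inverse Problems 32} (2016), 065003.

\bibitem{smd} {\sc Schmidt-Hieber, J., Munk, A., and D\"umbgen, L.} Multiscale methods for shape constraints in deconvolution: confidence statements for qualitative features. {\em Ann. Statist. 41} (2013), 1299--1328.

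\bibitem{stark} {\sc Stark, P.~B.} Inference in infinite-dimensional inverse problems: discretization and duality. {\em J. Geophys. Res. 97} (1992), 14055--14082.

\end{thebibliography}

\end{document}
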